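\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{THEOREM}{Theorem}
\renewcommand{\theTHEOREM}{\Alph{THEOREM}}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\CB}{\mathcal{CB}}
\newcommand{\T}{\mathcal T}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frp}{\mathfrak p}
\newcommand{\bu}{\mathbf u}
\newcommand{\bc}{\mathbf c}
\newcommand{\bv}{\mathbf v}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cu}{{\cup}}
\newcommand{\Ca}{{\cap}}
\newcommand{\sB}{\mathsf B}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sK}{\mathsf K}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
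\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Cyclotomic Brauer algebras and $\imath$-canonical bases]{Decomposition numbers of cyclotomic Brauer algebras and $\imath$-canonical bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the decomposition numbers of the cyclotomic Brauer algebra $\B_{a,r}(\bu)$ over $\C$, with admissible $\omega$, for every $\bu\in\C^a$. They are values of parabolic Kazhdan--Lusztig polynomials of types $A$ and $D$. Earlier results of Gao--Rui and Rui--Song depend on a saturation condition in parabolic category $\mathcal O$. We show that the condition of Gao and Rui can fail, and that their main theorem holds without it in types $B_n$, $C_n$ and $D_n$. We also prove their conjecture that the indecomposable projective modules of the cyclotomic Brauer category correspond to the $\imath$-canonical basis of an integrable highest weight module.
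\end{abstract}
\maketitle

\section{Introduction}

The ground field is $\C$, apart from an auxiliary deformation over $\C[[t]]$.

Ariki's theorem \cite{Ari} identifies the indecomposable projective modules of cyclotomic Hecke algebras with a canonical basis, and so determines their decomposition numbers. This paper proves the analogous statement for the cyclotomic Brauer (or Nazarov--Wenzl) algebras $\B_{a,r}(\bu)$ of Ariki, Mathas and Rui \cite{AMR}. Here $\bu=(u_1,\dots,u_a)\in\C^a$. As usual, the loop parameters $\omega=(\omega_k)_{k\ge0}$ are taken to be $\bu$-admissible, so they are determined by $\bu$.

Let $\Lambda_{a,r}$ be the set of $a$-multipartitions $\lambda$ such that $r-|\lambda|=2f$ for some integer $f\ge 0$. Let $\lambda^t$ be obtained by transposing each component of $\lambda$, and let $\lambda'$ be obtained from $\lambda^t$ by reversing the order of the components. We write
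$$\Delta(\lambda)=C(f,\lambda'),\qquad D(\lambda)=D(f,\lambda')$$
for the cell modules of \cite[\S2]{GR} and their quotients by the radical of the invariant form. The non-zero $D(\lambda)$ are the simple modules, and the problem is to find $[\Delta(\lambda):D(\mu)]$.

For $a=1$ this was done by Martin \cite{Mar} and Cox--De Visscher \cite{CD}, and explained through category $\mathcal O$ by Ehrig and Stroppel \cite{ES1,ES2}. In higher levels, Rui and Song \cite{RS1} realized $\B_{a,r}(\bu)$, for special $\bu$, as the endomorphism algebra of
$$M_r=M^\frp(\lambda_\bc)\otimes V^{\otimes r}.$$
Here $V$ is the natural module of an orthogonal or symplectic Lie algebra $\frg$, the Levi factor of $\frp$ has blocks of sizes $n_1,\dots,n_k$, and $M^\frp(\lambda_\bc)$ is a simple parabolic Verma module of scalar type. The parabolic Verma subquotients of $M_r$ have highest weights $\hat\lambda$, $\lambda\in\Lambda_{a,r}$; see Section~3. Gao and Rui \cite[Theorem~D]{GR} matched these with the cell modules under a \emph{saturation condition} \cite[(1.12)]{GR}. It says that, for each $j\le r$, the set $\{\hat\lambda\mid\lambda\in\Lambda_{a,j}\}$ is closed under passing from $\nu$ to the highest weight of a composition factor of $M^\frp(\nu)$. They expected it always to hold, and Xiao's appendix to \cite{GR} proves it under a stronger hypothesis than simplicity.

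The condition can fail (Proposition~\ref{counter}). Our first result is that it is not needed. Let $T^\frp(\nu)$ be the indecomposable tilting module of highest weight $\nu$.

\begin{THEOREM}\label{A}
Suppose that $M^\frp(\lambda_\bc)$ is simple and $n_j\ge2r$ for all $j$. Put $\nu_\lambda=\hat\lambda$ if $\frg$ is orthogonal, and $\nu_\lambda=\widehat{\lambda^t}$ if $\frg$ is symplectic. For $\lambda,\mu\in\Lambda_{a,r}$, the following hold.
\begin{enumerate}
\item $\Hom_\frg(M^\frp(\nu_\lambda),M_r)\cong\Delta(\lambda)$ as $\B_{a,r}(\bu)$-modules.
\item $M_r\cong\bigoplus_{\kappa\in\Lambda_{a,r}} T^\frp(\nu_\kappa)^{\oplus\dim D(\kappa)}$.
\item If $D(\mu)\ne0$, then $\Hom_\frg(T^\frp(\nu_\mu),M_r)$ is its projective cover, and $[\Delta(\lambda):D(\mu)]=(T^\frp(\nu_\mu):M^\frp(\nu_\lambda))$.
\end{enumerate}
\end{THEOREM}

The transposition in type $C_n$ does not appear in \cite{GR}, but it is necessary. In that type $S_1$ acts as minus the flip, hence as $-1$ on the singular vector of weight $\lambda_\bc+2\eps_1$ in $M_2$, whereas it acts as $1$ on $\Delta(((2),\emptyset,\dots,\emptyset))$.

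Arbitrary parameters were considered by Rui and Song in \cite{RS2}. Their formula for the decomposition numbers again assumes saturation, which they prove in some cases and conjecture in the others. For even $r$ it also assumes that some $\omega_k\neq0$. Our second result has neither hypothesis.

Put $v_j=(-1)^au_j$. Let $\lambda^*=\lambda$ for even $a$ and $\lambda^*=\lambda^t$ for odd $a$. Choose integers $n_1,\dots,n_a$ with
\begin{equation}\label{nj}
n_j\ge r+2+2\max_i|u_i|,\qquad n_j-n_{j+1}\ge2\re(v_j-v_{j+1}),
\end{equation}
and let $n=\sum n_j$. Cut $\{1,\dots,n\}$ into consecutive blocks of these sizes, and let $W_I=\prod\mathfrak S_{n_j}$ be the corresponding subgroup of the Weyl group $W$ of type $D_n$. Define $x_\lambda\in\C^n$ by letting its $j$th block be
\begin{equation}\label{xl}
v_j+\hf-s+(\lambda^*)^{(j)}_s,\qquad s=n_j,\dots,2,1.
\end{equation}
For $x\in\C^n$, let $W_{[x]}$ be the Weyl group of the root system $\{\alpha\mid(x,\alpha)\in\Z\}$. The orbit $W_{[x]}x$ has a unique element $\eta$ which is \emph{antidominant}, meaning that $(\eta,\alpha)\notin\Z_{>0}$ for all positive roots $\alpha$. Let $\sigma(x)$ be the longest element of $W_{[x]}$ sending $\eta$ to $x$. If $x\in W_{[y]}y$, let $P(x,y)$ be the value at $1$ of the Kazhdan--Lusztig polynomial $P_{\sigma(x),\sigma(y)}$ of $W_{[y]}$. Otherwise put $P(x,y)=0$.

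\begin{THEOREM}\label{B}
For all $a$, $r$ and $\bu\in\C^a$, and all $\lambda,\mu\in\Lambda_{a,r}$ with $D(\mu)\ne0$,
$$[\Delta(\lambda):D(\mu)]=\sum_{w\in W_I}(-1)^{l(w)}P(wx_\lambda,x_\mu).$$
\end{THEOREM}

The algebras $\B_{a,r}(\bu)$ are the endomorphism algebras of the objects of the cyclotomic Brauer category $\CB(\bu)$ of \cite{RS1}. Let $A$ be its path algebra. Gao, Rui and Song \cite{GRS1} showed that $A$ categorifies a highest weight module restricted to the fixed point subalgebra of a symmetric pair. Gao and Rui \cite[\S1]{GR} conjectured that indecomposable projective and simple $A$-modules correspond to the $\imath$-canonical basis of \cite{BW1,Bao} and to its dual.

To state our result, let $\mathbb I=\bigcup_j(\pm u_j+\Z)$. Let $\mathbf U$ be the quantum group with nodes $\mathbb I$, in which $i$ is joined to $i\pm1$. Let $\mathbb F$ be the tensor product of its level one Fock spaces of charges $u_1,\dots,u_a$, with basis $|\lambda\rangle$ indexed by $a$-multipartitions. Then $\mathbb V=\mathbf U|\emptyset\rangle$ is an integrable highest weight module. Set
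\begin{equation}\label{Bi}
\sB_i=\sF_i+\varsigma_i\sE_{-i}\sK_i^{-1},\qquad \varsigma_0=q^{-1},\quad\varsigma_{(-1)^a/2}=q,\quad\varsigma_i=1\text{ otherwise}.
\end{equation}
The $\imath$-canonical basis of $\mathbb V$ for these generators consists of vectors $G_\mu=\sum_\lambda g_{\lambda\mu}(q)|\lambda\rangle$, where $\mu$ runs over the set $\mathscr K$ of vertices in the crystal of $\mathbb V$; see \S\ref{icb}. Let $\mathbb V_1$ and $b_i$ be the specializations of $\mathbb V$ and $\sB_i$ at $q=1$. Let $e(\mathbf i)\in\B_{a,r}(\bu)$ be the projection to the generalized eigenspace on which $(X_1,\dots,X_r)$ has eigenvalue $\mathbf i=(i_1,\dots,i_r)$.

\begin{THEOREM}\label{C}
Let $\bu\in\C^a$ be arbitrary.
\begin{enumerate}
\item There is a unique linear isomorphism $\ch:K_0(A\text{\rm-proj})\otimes_\Z\C\to\mathbb V_1$ with $\ch[e(\mathbf i)A]=b_{i_r}\cdots b_{i_1}|\emptyset\rangle$ for all $r$ and $\mathbf i$.
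\item It maps the classes of the indecomposable projective $A$-modules bijectively to $\{G_\mu|_{q=1}\mid\mu\in\mathscr K\}$. Hence the simple $A$-modules give the dual $\imath$-canonical basis.
\item Let $\lambda,\mu\in\Lambda_{a,r}$. If $D(\mu)\ne0$, then $\mu\in\mathscr K$ and $[\Delta(\lambda):D(\mu)]=g_{\lambda\mu}(1)$. Conversely, $D(\mu)\ne0$ if $\emptyset\ne\mu\in\mathscr K$.
\end{enumerate}
\end{THEOREM}

The $b_i$ generate $\mathbb V_1$ from $|\emptyset\rangle$, so $\ch$ is the isomorphism of \cite{GRS1} up to conventions for the Chevalley generators. Thus Theorem~\ref{C} proves the conjecture of Gao and Rui.

Recently \cite{GRS2,GRSW,BSW} related affine and cyclotomic Brauer categories to categorified $\imath$-quantum groups. As far as we know, those results do not determine the classes of the indecomposable projective modules, and we do not use them. We do not treat graded decomposition numbers for the gradings that they provide.

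Instead of constructing singular vectors as in \cite{GR}, we deform the algebra so that it has a separating family of central characters. We then compare two chains of ideals. One comes from the cellular basis, and the other from a parabolic Verma flag as in \cite{AST}. They coincide once their orderings have a common refinement, an idea familiar from Rouquier's work on highest weight covers \cite{Rou}. To reach all parameters we use the idempotent truncation of Ehrig--Stroppel \cite{ES1} and Rui--Song \cite[Theorem~A]{RS2}. We need it for the whole category and over $\C[[t]]$, and we give a short proof in that form.

Section~2 recalls the cyclotomic Brauer category and establishes the truncation. Section~3 compares cell modules with parabolic Verma modules. Theorem~\ref{A} is proved in Section~4. Section~5 realizes $\CB(\bu)$ in category $\mathcal O$ for arbitrary $\bu$, and Section~6 proves Theorems~\ref{B} and~\ref{C}.

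\section{The cyclotomic Brauer category}

\subsection{Definitions and known results}
Let the $u_j$ lie in a commutative $\C$-algebra which is a domain. The admissible parameters $\omega_k$ are defined by
\begin{equation}\label{adm}
\sum_{k\ge0}\omega_kz^{-k-1}=\frac{O_\bu(z)+\hf}{z}-1,\qquad O_\bu(z)=\Big(z-\frac{(-1)^a}2\Big)\prod_{j=1}^a\frac{z+u_j}{z-u_j}.
\end{equation}
The category $\CB(\bu)$ has objects $r\ge0$. Its morphisms are generated by dots $X_i$, crossings $S_i$, cups $\Cu_i:r\to r+2$ and caps $\Ca_i:r+2\to r$. The last three involve the strands $i,i+1$. Put $E_i=\Cu_i\Ca_i$. Generators on disjoint strands commute, and
\begin{gather}
S_1^2=1,\quad S_1S_2S_1=S_2S_1S_2,\quad S_1\Cu_1=\Cu_1,\quad\Ca_1S_1=\Ca_1,\label{r1}\\
\Ca_1\Cu_2=1=\Ca_2\Cu_1,\quad S_1\Cu_2=S_2\Cu_1,\quad\Ca_1S_2=\Ca_2S_1,\label{r2}\\
S_1X_1-X_2S_1=E_1-1=X_1S_1-S_1X_2,\label{r3}\\
(X_1+X_2)\Cu_1=0=\Ca_1(X_1+X_2),\label{r4}\\
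\textstyle\prod_j(X_1-u_j)=0,\quad\Ca_1X_1^k\Cu_1=\omega_k.\label{r5}
\end{gather}
Relations \eqref{r1}--\eqref{r4} are also imposed with all indices shifted. They imply $\Ca_i\Cu_i=\omega_0$ for all $i$.

By the basis theorem of \cite{RS1}, $\Hom(r,s)$ is free on the Brauer diagrams with fewer than $a$ dots at a chosen end of each strand, and $\End(r)=\B_{a,r}(\bu)$. We pass between left and right modules by the anti-involution of $\B_{a,r}(\bu)$ fixing all $X_i,S_i,E_i$. Write $\CB(\bu)_{\le\ell}$ for the full subcategory on the objects $r\le\ell$.

The box in row $s$ and column $c$ of $\lambda^{(j)}$ has \emph{content} $u_j+c-s$. An \emph{updown tableau} of shape $\lambda\in\Lambda_{a,r}$ is a walk of length $r$ from $\emptyset$ to $\lambda$ which adds or removes one box at each step. The content of a step is the content of the box added, or minus the content of the box removed. We use the following facts.

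\smallskip\noindent(F1) The algebra $\B_{a,r}(\bu)$ is cellular, compatibly with base change, with cell modules $\Delta(\lambda)$; see \cite[Theorem~7.17]{AMR} and \cite[Theorem~2.4]{GR}. In our labelling, the basis elements with label $\mu$ generate an ideal involving only labels $\lambda$ with $|\lambda|<|\mu|$, or with $|\lambda|=|\mu|$ and $\lambda\trianglelefteq\mu$. By \cite{GL}, $[\Delta(\lambda):D(\mu)]$ vanishes for all other $\lambda$, and $[\Delta(\mu):D(\mu)]=1$ if $D(\mu)\neq0$.

\smallskip\noindent(F2) For odd $m$, the element $p_m=\sum_iX_i^m$ is central \cite{Naz}. It acts on $\Delta(\lambda)$ by the sum $\chi_\lambda(p_m)$ of the $m$th powers of the contents of $\lambda$. Indeed, by \eqref{r4} the last $2f$ summands cancel on the standard generator of $\Delta(\lambda)$, and the others act on it by contents, as for degenerate cyclotomic Hecke algebras.

\smallskip\noindent(F3) The numbers of updown tableaux of the shapes in $\Lambda_{a,r}$ have sum of squares $a^r(2r-1)!!$. If a polynomial in $X_1,\dots,X_r$ with coefficients in $\C[\bu]$ vanishes identically on the content sequence of every updown tableau, then it is zero in $\B_{a,r}(\bu)$. This follows from the seminormal representations of \cite[\S\S4--5]{AMR}, whose sum is faithful for a Zariski dense set of $\bu$.

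\smallskip\noindent(F4) By \cite[Lemma~4.15, Proposition~4.17]{AMR}, which go back to \cite{Naz},
$$\Ca_i(z-X_i)^{-1}\Cu_i=\frac{O_i(z)+\hf}z-1,$$
where
$$O_i(z)=O_\bu(z)\prod_{k<i}\frac{((z+X_k)^2-1)(z-X_k)^2}{((z-X_k)^2-1)(z+X_k)^2}.$$
(The version with $E_i$ in \cite{AMR} gives this one because, for $i>1$, $\Cu_i$ has a left inverse and $\Ca_i$ a right inverse.)

\subsection{Removing a parameter}
From now on $R=\C[[t]]$, $K$ is its fraction field, and a bar denotes reduction modulo $t$.

For the algebras $\B_{a,r}(\bu)$ over $\C$, the next result is due to \cite{ES1} when $a=1$ and to \cite{RS2} in general. Our formulas are conjugates of theirs, chosen to avoid square roots.

\begin{Prop}\label{trunc}
For all $a$ and $\ell$ there is an integer $\ell'\ge\ell$ with the following property. Let $\bu\in R^a$ and $\beta\in R$, and suppose that none of $2\bar\beta$, $\bar\beta\pm\bar u_j$ is an integer of absolute value at most $2\ell'$. In $\CB(\bu,\beta)$, let $e\in\End(r)$ be the idempotent which projects onto the generalized eigenspaces where each $\bar X_i$ has eigenvalue of the form $\pm\bar u_j+d$, with $d\in\Z$ and $|d|\le\ell'$. Then there is a full functor from $\CB(-\bu)_{\le\ell}$ to the Karoubi envelope of $\CB(\bu,\beta)$ such that $r\mapsto(r,e)$ and $X_i\mapsto-X_ie$.
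\end{Prop}

\begin{proof}
Over the polynomial ring $\C[\bu]$, the morphism spaces of $\CB(-\bu)_{\le3\ell}$ are free of finite rank. So its multiplication table, and the expansions of its generators in the basis, follow from finitely many instances of the defining relations. Choose $\ell'\ge 3\ell+2$ so that these involve at most $\ell'-2$ strands. To define a functor on $\CB(-\bu)_{\le3\ell}$, it then suffices to check the relations on at most $\ell'-2$ strands.

\emph{Step 1: the generators.} Let $Q(z)$ be the product of all $z\pm u_j-d$, and $Q'(z)$ the product of all $z\pm\beta-d$, with $|d|\le\ell'$. These polynomials are coprime modulo $t$, and $QQ'$ kills $X_i$ for $i\le\ell'$ by (F3). Let $e_i$ be the polynomial in $X_i$ which projects onto $\ker Q(X_i)$. We may use one even polynomial for all $i$, and $e=e_1\cdots e_r$. Put $b_i=\beta+X_i$, and let $c_i$ be a polynomial in $X_i$ with $c_ib_i=e_i$ and $c_i=c_ie_i$.

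The first step of an updown tableau in the component belonging to $\beta$ has content $\beta$. So (F3) gives $Q'(X_1)\cdots Q'(X_{i-1})Q(X_i)(\beta-X_i)=0$, whence
\begin{equation}\label{large}
(\beta-X_i)e_1\cdots e_{i-1}(1-e_i)=0.
\end{equation}
Define
\begin{equation}\label{twist}
\Cu_i'=b_{i+1}\Cu_ie,\qquad\Ca_i'=\Ca_ic_ie,\qquad Y_i=S_ie-\Cu_i\Ca_i',\qquad E_i'=\Cu_i'\Ca_i'.
\end{equation}
We claim that $\Cu_i'$, $\Ca_i'$, $-Y_i$, $-X_ie$ satisfy the relations of $\CB(-\bu)$. Below we write the indices $i,i+1,i+2$ as $1,2,3$.

Clearly $e\Ca_1'=\Ca_1'$. Since $b_2\Cu_1=(\beta-X_1)\Cu_1$, \eqref{large} gives $e\Cu_1'=\Cu_1'$. From \eqref{r3}, \eqref{r4} and $\Ca_1'X_1=\Ca_1e-\beta\Ca_1'$ we get
\begin{equation}\label{slide}
Y_1X_1-X_2Y_1=E_1'-e=X_1Y_1-Y_1X_2.
\end{equation}
Thus $X_1(1-e_1)Y_1=(1-e_1)Y_1X_2$. As $Q(X_2)e=0$ and $Q(X_1)$ is invertible on the image of $1-e_1$, it follows that $(1-e_1)Y_1=0$. In the same way $(1-e_2)Y_1=0$, so $eY_1=Y_1$. Hence the new generators are morphisms between the objects $(r,e)$. They commute on disjoint strands, and they satisfy \eqref{r3} and \eqref{r4}.

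\emph{Step 2: loops.} At any position, put $\Omega(z)=\Ca_1(z-X_1)^{-1}\Cu_1e$ and $\Omega'(z)=\Ca_1'(z-X_1)^{-1}\Cu_1'$. Let $\omega_0$ be the loop parameter of $\CB(\bu,\beta)$. Then
\begin{equation}\label{loop}
\begin{aligned}
(\beta+z)\Omega'(z)-\Ca_1'\Cu_1'&=\Ca_1(z-X_1)^{-1}(\beta-X_1)\Cu_1e\\&=(\beta-z)\Omega(z)+\omega_0e.
\end{aligned}
\end{equation}
By (F4) and the hypothesis on $\beta$, both $\Omega$ and $\Omega'$ are rational functions whose denominators are invertible at $z=-\beta$. Since $O_{(\bu,\beta)}(-\beta)=0$, (F4) also gives $2\beta\,\Omega(-\beta)=-(1+2\beta)e$. Therefore
\begin{equation}\label{loop0}
\Ca_1'\Cu_1'=(2\beta+1-\omega_0)e.
\end{equation}
At the leftmost position, insert \eqref{adm} and \eqref{loop0} into \eqref{loop}, and use $(\beta-z)O_{(\bu,\beta)}(z)=(\beta+z)O_{-\bu}(-z)$. The result is $-\Omega'(-z)=(O_{-\bu}(z)+\hf)/z-1$. This is the second relation in \eqref{r5}. The first holds because $X_1-\beta$ is invertible on the image of $e$.

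\emph{Step 3: the remaining relations.} By \eqref{r3}, \eqref{slide} and \eqref{loop0},
\begin{align*}
Y_1\Cu_1'&=(\beta-X_2-\omega_0+1)\Cu_1e-(2\beta+1-\omega_0)\Cu_1e=-\Cu_1',\\
\Ca_1'Y_1b_2&=\Ca_1'(b_1Y_1-E_1'+e)=\Ca_1e-2\beta\Ca_1'=-\Ca_1'b_2.
\end{align*}
So $\Ca_1'Y_1=-\Ca_1'$. Applying $S_1e=Y_1+\Cu_1\Ca_1'$ twice now gives
$$e=S_1Y_1+\Cu_1\Ca_1'=Y_1^2+\Cu_1\Ca_1'Y_1+\Cu_1\Ca_1'=Y_1^2.$$
Next, $\Ca_1'\Cu_2'=\Ca_1c_1b_1\Cu_2e=e$ and $\Ca_2'\Cu_1'=\Ca_2e_2\Cu_1e=\Ca_2e_3\Cu_1e=e$. Consequently
\begin{align*}
Y_1\Cu_2'&=b_3S_2\Cu_1e-\Cu_1e,\\
Y_2\Cu_1'&=(b_3S_2+E_2-1)\Cu_1e-\Cu_2e=b_3S_2\Cu_1e-\Cu_1e.
\end{align*}
The relation $\Ca_1'Y_2=\Ca_2'Y_1$ is the mate of $Y_1\Cu_2'=Y_2\Cu_1'$ under the adjunction just established; deriving it uses two more strands. Finally, applying $S_ie=Y_i+\Cu_i\Ca_i'$ three times gives
\begin{align*}
S_1S_2S_1e&=Y_1Y_2Y_1+\Cu_1\Ca_1'Y_2Y_1+S_1\Cu_2\Ca_2'Y_1+S_1S_2\Cu_1\Ca_1'\\
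&=Y_1Y_2Y_1+\Cu_1\Ca_2'+S_1\Cu_2\Ca_2'Y_1+\Cu_2\Ca_1'.
\end{align*}
The same identity holds with $1$ and $2$ interchanged, and the sum of the last three terms is unchanged by this interchange. Hence $Y_1Y_2Y_1=Y_2Y_1Y_2$, and the functor exists.

\emph{Step 4: fullness.} For $r,s\le\ell$, bending $s$ strands down on the right identifies $\Hom(r,s)$ with $\Hom(r+s,0)$. The morphisms $\Cu',\Ca'$ do the same for the objects $(r,e)$, compatibly with the functor. The image of the functor contains the dots. By the basis theorem it therefore suffices to show that it contains $de$ for each undotted diagram $d:m\to0$ with $m\le2\ell$.

Write $d$ as a word in caps and crossings, and use induction first on $m$ and then on the length of the word. If $d=d'\Ca_i$, then $de=(d'e)\Ca_i'b_i$. If $d=d'S_i$, then $de=(d'e)Y_i+(d'\Cu_ie)\Ca_i'$, and $d'\Cu_i$ is a scalar multiple of an undotted diagram on $m-2$ strands. In both cases we are done.
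\end{proof}

\section{Parabolic category $\mathcal O$ in types $B_n$, $C_n$ and $D_n$}

\subsection{Tensor modules}
Let $\frg$ be $\mathfrak{so}_N$ or $\mathfrak{sp}_N$, of rank $n$, and put $\eps_\frg=1$ or $-1$ respectively. We use the standard coordinates $\eps_1,\dots,\eps_n$, positive roots $\Phi^+$ and simple roots $\alpha_1,\dots,\alpha_n$. Cut $\{1,\dots,n\}$ into $k$ consecutive blocks of sizes $n_j\ge2r$. As in \cite{GR}, the parabolic subalgebra $\frp$ has one of the following two Levi factors.
\begin{itemize}
\item The factor $\bigoplus_{j\le k}\mathfrak{gl}_{n_j}$, in types $C_n$ and $D_n$. Then $a=2k$.
\item The factor in which $\mathfrak{gl}_{n_k}$ is replaced by the algebra of rank $n_k$ of the same type as $\frg$. Then $a=2k-1$, and we call block $k$ the \emph{middle block}.
\end{itemize}
Let $\Phi_I$ and $W_I$ be its root system and Weyl group, and $w_I$ the longest element of $W_I$. The weight $\lambda_\bc$ has a constant coordinate $c_j\in\C$ on block $j$, which is $0$ on a middle block.

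For $j\le a/2$, let $\Omega_j$ be the set of $\eps_s$ with $s$ in block $j$, and put $\Omega_{a+1-j}=-\Omega_j$. For a middle block, let $\Omega_k$ consist of all its $\pm\eps_s$. Let $\eps_{j,1},\dots,\eps_{j,r}$ be the $r$ highest weights of $\Omega_j$, in decreasing order. Define
$$\theta_j=(\lambda_\bc+\rho,\eps_{j,1}),\qquad u_j=\eps_\frg(\theta_j+\hf),\qquad\hat\lambda=\lambda_\bc+\sum_{j,s}\lambda^{(j)}_s\eps_{j,s}.$$
Note that $\theta_j+\theta_{a+1-j}+1$ is $n_j$ for $j\le a/2$, and is at least $2n_k-1$ for a middle block. In particular
\begin{equation}\label{opp}
\theta_j+\theta_{a+1-j}+1>2r-2\quad\text{for all }j.
\end{equation}

\begin{Theorem}[{\cite[Theorems~4.15, 5.4]{RS1}}]\label{RS}
Suppose that $M^\frp(\lambda_\bc)$ is simple. There is a functor $\CB(\bu)\to\mathcal O^\frp$, $s\mapsto M_s$. Crossings act as $\eps_\frg$ times the flip, and cups and caps act by coevaluation and evaluation. The dot $X_i$ acts on $M_{i-1}\otimes V$ by $\eps_\frg(\Omega+\hf(N-\eps_\frg))$, where $\Omega$ is the split Casimir element. If all $n_j\ge2r$, the functor induces an isomorphism $\B_{a,r}(\bu)\cong\End_\frg(M_r)$.
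\end{Theorem}

Let $\xi$ be the weight with coordinate $a+1-2j$ on block $j$, and let $M_R(\nu)$ be the parabolic Verma module over $R$ of highest weight $\nu+t\xi$. The relations in Theorem~\ref{RS} are polynomial identities in $\bc$, and $M^\frp(\lambda_\bc)$ is simple for a Zariski dense set of $\bc$. So the functor is also defined over $R$, with values $M_R(\lambda_\bc)\otimes V^{\otimes s}$ and parameters
\begin{equation}\label{def}
u_j+\eps_\frg(a+1-2j)t.
\end{equation}

\begin{Lemma}\label{flag}
The module $M_R(\lambda_\bc)\otimes V^{\otimes r}$ has a flag, stable under the $X_i$, whose subquotients are indexed by the updown tableaux of length $r$. The subquotient for a tableau of shape $\lambda$ is $M_R(\nu_\lambda)$, with $\nu_\lambda$ as in Theorem~\ref{A}. On it, $X_i$ acts by the content of the $i$th step, for the parameters \eqref{def}.
\end{Lemma}

\begin{proof}
Suppose that $|\lambda|<r$. By the tensor identity and the Pieri rules, $M_R(\hat\lambda)\otimes V$ has a flag with one subquotient $M_R(\hat\lambda+\eps)$ for each way of adding a box to $\lambda$ or removing one. Comparing Casimir eigenvalues shows that the dot acts on it by $\eps_\frg((\hat\lambda+t\xi+\rho,\eps)+\hf)$. At $t=0$, adding the box $(s,c)$ to $\lambda^{(j)}$ gives the value $u_j+\eps_\frg(c-s)$, and removing it gives the negative of this. The coefficient of $t$ agrees with \eqref{def}. Now iterate, using that the dot is a natural transformation.
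\end{proof}

Write $\nu\uparrow\nu'$ if $\nu+\rho$ is obtained from $\nu'+\rho$ by a sequence of steps $x\mapsto s_\beta x$ with $\beta\in\Phi^+$ and $\langle x,\beta^\vee\rangle\in\Z_{>0}$. We use some standard properties of $\mathcal O^\frp$; see \cite[Chapters~5, 9, 11]{Hum}. If $[M^\frp(\nu'):L(\nu)]\ne0$ or $(T^\frp(\nu'):M^\frp(\nu))\ne0$, then $\nu\uparrow\nu'$. If $T$ is tilting, then $\Hom(-,T)$ is exact on modules with a parabolic Verma flag, and $\dim\Hom(M^\frp(\nu),T)=(T:M^\frp(\nu))$. If $M^\frp(\lambda_\bc)$ is simple, then $M_r$ is tilting.

The weight $\xi$ is orthogonal to $\Phi_I$ and positive on $\Phi^+\setminus\Phi_I$. A dot orbit of $W_I$ contains at most one $\frp$-dominant weight. Hence, for $\frp$-dominant weights,
\begin{equation}\label{strict}
\nu\uparrow\nu'\text{ and }\nu\ne\nu'\quad\Longrightarrow\quad(\nu'-\nu,\xi)>0.
\end{equation}

\subsection{Comparison with cell modules}
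In this subsection the level $a$ and the parameters $\bu\in R^a$ need not be those attached to $\frp$. For an $a$-multipartition put
$$h(\lambda)=\sum_j(a+1-2j)|\lambda^{(j)}|.$$
Call $\bu$ \emph{separated} if none of the elements $u_i+u_j$, nor $u_i-u_j$ for $i\ne j$, is an integer of absolute value at most $2r-2$. In that case the characters $\chi_\lambda$, $\lambda\in\Lambda_{a,r}$, are distinct. Indeed, $\chi_\lambda$ determines the product of $(z+c)/(z-c)$ over the contents $c$ of $\lambda$. There is no cancellation in this product, and the contents determine $\lambda$.

\begin{Prop}\label{comp}
Let $\bu\in R^a$ be separated and put $\B=\B_{a,r}(\bu)$. Let $\nu_\lambda$, $\lambda\in\Lambda_{a,r}$, be distinct $\frp$-dominant weights. Let $\T$ be a $(\frg,\B)$-bimodule with a finite flag whose subquotients are the $M_R(\nu_\lambda)$, each occurring at least once. Assume the following.
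\begin{enumerate}
\item[(i)] $\bar\T$ is tilting, and the action identifies $\bar\B$ with $\End_\frg(\bar\T)^{\rm op}$.
\item[(ii)] Each $p_m$ preserves the flag and acts on the subquotients $M_R(\nu_\lambda)$ by $\chi_\lambda(p_m)$.
\item[(iii)] If $\nu_\lambda\uparrow\nu_\mu$ and $\lambda\ne\mu$, then $(|\lambda|,h(\lambda))<(|\mu|,h(\mu))$ lexicographically.
\end{enumerate}
Then statements {\rm(1)--(3)} of Theorem~\ref{A} hold for $\bar\B$, with $\bar\T$ in place of $M_r$.
\end{Prop}

\begin{proof}
If $|\lambda|=|\mu|$ and $\lambda\trianglelefteq\mu$, then $h(\lambda)\le h(\mu)$. So we can choose a total order $\le$ on $\Lambda_{a,r}$ which refines both the order in (F1) and the order in (iii).

Let $J_\lambda$ be the span of the cellular basis elements with labels $\le\lambda$. It is an ideal of $\B$, and $J_\lambda/J_{<\lambda}$ is a direct sum of $\dim\Delta(\lambda)$ copies of the cell module $\Delta_R(\lambda)$. By (F2),
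\begin{equation}\label{J}
J_\lambda=\B\cap\bigoplus_{\mu\le\lambda}(\B\otimes_RK)[\chi_\mu],
\end{equation}
where $[\chi]$ denotes a generalized eigenspace of the $p_m$.

We next reorder the flag of $\T$. Suppose that two adjacent subquotients form an extension
$$0\to M_R(\nu_\lambda)\to Z\to M_R(\nu_\mu)\to0\qquad\text{with }\lambda<\mu.$$
The submodule $Z'=Z\cap(Z\otimes_RK)[\chi_\mu]$ is pure in $Z$, and it embeds in $M_R(\nu_\mu)$ with full rank. Let $y$ generate its highest weight space. Then $\bar y$ is a non-zero singular vector of $\bar Z$. If $\bar y$ lay in $M^\frp(\nu_\lambda)$, we would have $\nu_\mu\uparrow\nu_\lambda$, contrary to (iii). So $y$ maps to a generator of $M_R(\nu_\mu)$, and $Z=Z'\oplus M_R(\nu_\lambda)$. We may therefore interchange the two subquotients, keeping (ii).

Repeating this gives submodules $\T_{\ge\lambda}$ such that $\T_{\ge\lambda}/\T_{>\lambda}$ has only subquotients $M_R(\nu_\lambda)$. Choosing a basis of its highest weight space shows that it is a direct sum $M_R(\nu_\lambda)^{\oplus d_\lambda}$.

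The restriction map $\bar\B\to\Hom_\frg(\bar\T_{\ge\lambda},\bar\T)$ is onto by (i). The $R$-module $\Hom_\frg(\T_{\ge\lambda},\T)$ is finitely generated, and its reduction embeds in $\Hom_\frg(\bar\T_{\ge\lambda},\bar\T)$. By Nakayama's lemma, $\B\to\Hom_\frg(\T_{\ge\lambda},\T)$ is onto. Also $\B$ acts faithfully on $\T$, because $\bar\B$ acts faithfully on $\bar\T$. Hence the right ideals $J'_\lambda=\{b\mid\T_{>\lambda}b=0\}$ filter $\B$, with
$$J'_\lambda/J'_{<\lambda}\cong\Hom_\frg(\T_{\ge\lambda}/\T_{>\lambda},\T)\cong S_R(\lambda)^{\oplus d_\lambda},$$
where $S_R(\lambda)=\Hom_\frg(M_R(\nu_\lambda),\T)$. These quotients are torsion free. Since $p_m$ is central, it acts on them by precomposition, hence with generalized eigenvalue $\chi_\lambda(p_m)$. So $J'_\lambda$ is also given by \eqref{J}, and
\begin{equation}\label{iso}
S_R(\lambda)^{\oplus d_\lambda}\cong\Delta_R(\lambda)^{\oplus\dim\Delta(\lambda)}.
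\end{equation}

The reduction of $S_R(\lambda)$ embeds in $\Hom_\frg(M^\frp(\nu_\lambda),\bar\T)$, which has dimension $d_\lambda$. Moreover $\sum d_\lambda\operatorname{rank}S_R(\lambda)=\dim\bar\B=\sum d_\lambda^2$. So all these embeddings are isomorphisms, and \eqref{iso} gives $d_\lambda=\dim\Delta(\lambda)$. Reducing \eqref{iso} modulo $t$ and applying the Krull--Schmidt theorem proves (1).

Let $D(\mu)\ne0$, and let $\epsilon\in\bar\B$ be a primitive idempotent with $D(\mu)\epsilon\ne0$. Then $\bar\T\epsilon\cong T^\frp(\nu_\kappa)$ for some $\kappa$. This summand occurs $\dim D(\mu)$ times in $\bar\T$, and $\Hom_\frg(\bar\T\epsilon,\bar\T)=\epsilon\bar\B$ is the projective cover of $D(\mu)$. By (1),
$$[\Delta(\lambda):D(\mu)]=\dim\Delta(\lambda)\epsilon=(T^\frp(\nu_\kappa):M^\frp(\nu_\lambda)).$$
The largest $\lambda$ for which the left side is non-zero is $\mu$, by (F1). The largest for which the right side is non-zero is $\kappa$, by (iii). Thus $\kappa=\mu$, which proves (2) and (3).
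\end{proof}

\section{Proof of Theorem~\ref{A}}

The point is to verify condition (iii). This is weaker than saturation, since it compares only weights which both occur in $M_r$.

We use Jantzen's sum formula \cite{Jan}; see also \cite[Theorem~9.13]{Hum}. Put $\Theta(x)=\sum_{w\in W_I}(-1)^{l(w)}\operatorname{char}M(wx-\rho)$, where $M(\cdot)$ is an ordinary Verma module. The sum of the characters of the proper terms in the Jantzen filtration of $M^\frp(\nu)$ is
\begin{equation}\label{jantzen}
\sum\Theta(s_\beta(\nu+\rho)),\quad\text{over }\beta\in\Phi^+\setminus\Phi_I\text{ with }\langle\nu+\rho,\beta^\vee\rangle\in\Z_{>0}.
\end{equation}
It vanishes exactly when $M^\frp(\nu)$ is simple. Here $\Theta(x)=0$ if $x$ is $W_I$-singular, and the $\Theta(x)$ for distinct regular orbits are linearly independent.

\begin{Lemma}\label{nobad}
Suppose that $M^\frp(\lambda_\bc)$ is simple and all $n_j\ge2r$. If $i+j\ge a+1$, then $\theta_i+\theta_j+1$ is not an integer of absolute value at most $2r-2$.
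\end{Lemma}

\begin{proof}
By \eqref{opp} we may assume that $i+j>a+1$ and $i\ge j$. Then $i'=a+1-i$ satisfies $i'<j$ and $i'\le a/2$. Suppose that $m=\theta_i+\theta_j+1$ is an integer with $|m|\le2r-2$.

Put $\Sigma_l=\{(\lambda_\bc+\rho,\eps)\mid\eps\in\Omega_l\}$. The elements of $\Sigma_{i'}\cup\Sigma_j$ differ by integers, so we may order them. The top of $\Sigma_j$ is $\theta_j$, and the bottom of $\Sigma_{i'}$ is $-\theta_i$. Let $x$ be the top of $\Sigma_{i'}$ and $y$ the bottom of $\Sigma_j$. Then
$$x=\theta_j-m+n_{i'}\ge\theta_j+2,\qquad y\le\theta_j-2r+1\le-\theta_i-2.$$

If $j\ne i$, take $\beta=\eps-\eps'$, where $\eps\in\Omega_{i'}$ and $\eps'\in\Omega_j$ give the values $x$ and $y$. Then $s_\beta$ interchanges these values. If $j=i$, then $y=-x$, and we take $\beta=\eps+\eps'$, where $\eps,\eps'\in\Omega_{i'}$ give the values $x$ and $x-1$. Then $s_\beta$ replaces these values by $y+1$ and $y$. In both cases $\beta$ contributes to \eqref{jantzen} for $\nu=\lambda_\bc$, and the inequalities show that $s_\beta(\lambda_\bc+\rho)$ is $W_I$-regular.

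A $W_I$-orbit determines the multiset of coordinates in each block, up to signs in a middle block. The reflection $s_\beta$ removes two entries from these multisets and inserts two new ones. Any reflection with the same effect changes the same two coordinates, and there is only one other candidate. If $j=i$, it merely permutes them. If $j\ne i$, it produces $(-y,-x)$ instead of $(y,x)$. This gives different multisets, because $x\ne y$, and because $y\ne0$ when $j$ is the middle block. So the term of $\beta$ in \eqref{jantzen} does not cancel, contradicting simplicity.
\end{proof}

\begin{Lemma}\label{size}
Under the same hypotheses, let $\lambda,\mu\in\Lambda_{a,r}$. If $\hat\lambda\uparrow\hat\mu$, then $|\lambda|\le|\mu|$.
\end{Lemma}

\begin{proof}
Put $C_j=\{\theta_j+\hf+d\mid d\in\Z,\ |d|<r\}$. For $1\le j\le a$ and $z\in\C$, define
$$\gamma_j(z)=\begin{cases}1&\text{if }z\in C_i\text{ for some }i\ge j,\\-1&\text{if }-z\in C_i\text{ for some }i\ge a+1-j,\\0&\text{otherwise.}\end{cases}$$
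The first two cases exclude each other by Lemma~\ref{nobad}. We have $\gamma_1\ge\dots\ge\gamma_a$ and $\gamma_{a+1-j}(-z)=-\gamma_j(z)$.

For $j\le k$, choose a function $\phi_j:\C\to\Z$ with $\phi_j(z+\hf)-\phi_j(z-\hf)=\gamma_j(z)$. For a weight $x$, let $\phi(x)$ be the sum of the $\phi_j(x_s)$, where $j$ is the block containing $s$. The symmetry of the $\gamma_j$ gives
$$\phi(x+\eps)-\phi(x)=\gamma_j((x,\eps)+\hf)\qquad\text{for all }\eps\in\Omega_j,\ 1\le j\le a.$$
Adding the boxes of $\lambda$ one at a time, we find $\phi(\hat\lambda+\rho)-\phi(\lambda_\bc+\rho)=|\lambda|$.

It remains to show that $\phi(s_\beta x)\le\phi(x)$ if $\beta\in\Phi^+$ and $\langle x,\beta^\vee\rangle\in\Z_{>0}$. The root $\beta$ is a positive multiple of $\eps-\eps'$ for some $\eps\in\Omega_i$ and $\eps'\in\Omega_j$ with $i\le j$. The reflection interchanges $(x,\eps)$ and $(x,\eps')$, and $(x,\eps-\eps')\in\Z_{>0}$. If $\eps'\ne-\eps$, then
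$$\phi(x)-\phi(s_\beta x)=\sum_z(\gamma_i(z)-\gamma_j(z))\ge0,$$
where $z$ runs from $(x,\eps')+\hf$ to $(x,\eps)-\hf$ in steps of $1$. If $\eps'=-\eps$, the difference is half of the same sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Apply Proposition~\ref{comp} to $\T=M_R(\lambda_\bc)\otimes V^{\otimes r}$. The parameters \eqref{def} are separated. This is seen from the coefficient of $t$, except for the sums $u_j+u_{a+1-j}$, which are covered by \eqref{opp}. Condition (i) is Theorem~\ref{RS}, and (ii) follows from Lemma~\ref{flag}. Finally, $(\hat\lambda-\lambda_\bc,\xi)=h(\lambda)$, and neither $|\lambda|$ nor $h(\lambda)$ changes under $\lambda\mapsto\lambda^t$. So (iii) follows from Lemma~\ref{size} and \eqref{strict}.
\end{proof}

\begin{Prop}\label{counter}
For every $r\ge1$ there is a simple module $M^\frp(\lambda_\bc)$, with all $n_j\ge2r$, for which the saturation condition fails.
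\end{Prop}

\begin{proof}
Take type $D_n$ and the Levi factor $\mathfrak{gl}_{m+1}\oplus\mathfrak{gl}_m$ with $m\ge2r$. Choose $z\notin\hf\Z$ and let
$$\lambda_\bc+\rho=(z+m,\dots,z+1,z\mid z+m-1,\dots,z).$$
Only roots $\eps_s-\eps_{s'}$ can contribute to \eqref{jantzen}. Every entry of the second block occurs in the first, so all terms are singular and $M^\frp(\lambda_\bc)$ is simple.

The weight $\nu=\lambda_\bc-\eps_{m+1}$ occurs in the flag of $M_1$. For this weight, \eqref{jantzen} has exactly one non-zero term, which interchanges $z+m$ in the first block with $z$ in the second. So the sum is the character of $M^\frp(\nu')$, where
$$\nu'-\lambda_\bc=(-1,\dots,-1\mid1,\dots,1).$$
Thus $L(\nu')$ is a composition factor of $M^\frp(\nu)$, although $\nu'$ does not occur in the flag of $M_1$.
\end{proof}

\section{Arbitrary parameters}

Fix $\bu\in\C^a$ and put $v_j=(-1)^au_j$. Take $\frg=\mathfrak{so}_{2n}$ and the Levi factor $\bigoplus_{j=1}^a\mathfrak{gl}_{n_j}$, where the $n_j$ satisfy \eqref{nj}. Choose $\bc$ so that $\theta_j=v_j-\hf$ for $j\le a$. The level in Theorem~\ref{RS} is now $2a$, and the parameters are
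\begin{equation}\label{big}
(v_1,\dots,v_a,\ n_a-v_a,\dots,n_1-v_1).
\end{equation}
For an $a$-multipartition $\lambda$ with $|\lambda|\le r$, put $\nu_\lambda=w_Ix_\lambda-\rho$. This is the weight attached in Section~3 to the $2a$-multipartition $(\lambda^*,\emptyset,\dots,\emptyset)$.

\begin{Lemma}\label{min}
Let $x\in W(\lambda_\bc+\rho)$ have distinct entries in each block. Suppose that $w(\lambda_\bc+\rho)-x$ is a sum of positive roots, possibly empty, for some $w\in W_I$. Then $x\in W_I(\lambda_\bc+\rho)$. In particular, $M^\frp(\lambda_\bc)$ is simple.
\end{Lemma}

\begin{proof}
Let $\zeta$ be the real weight with coordinate $\zeta_j=\re v_j-n_j/2$ on block $j$. By \eqref{nj} we have $\zeta_1\le\dots\le\zeta_a\le0$, so $-\zeta$ is dominant and $W_I$-invariant. Since $\|\re x\|=\|\re(\lambda_\bc+\rho)\|$, the hypothesis gives
$$\|\re x-\zeta\|\le\|\re(\lambda_\bc+\rho)-\zeta\|.$$
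The entries of $x$ in block $j$ are $n_j$ distinct elements of $v_j+\hf+\Z$. Those of $\lambda_\bc+\rho$ form the unique set of $n_j$ such elements with real parts closest to $\zeta_j$. So the two sets agree. For the last assertion, apply this to $x=\nu+\rho$, where $L(\nu)$ is a composition factor of $M^\frp(\lambda_\bc)$.
\end{proof}

\begin{Theorem}\label{real}
Fix $\ell\ge0$, and suppose that $n_a$ and all the differences $n_j-n_{j+1}$ are sufficiently large. Then there is a fully faithful functor $\CB(\bu)_{\le\ell}\to\mathcal O^\frp$ which sends $r$ to a direct summand $T_r$ of $M_r$. For each $r\le\ell$, statements {\rm(1)--(3)} of Theorem~\ref{A} hold for $\B_{a,r}(\bu)$, with $T_r$ in place of $M_r$ and $\nu_\lambda=w_Ix_\lambda-\rho$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{min}, Theorem~\ref{RS} applies. Its functor is full on the objects $\le\ell$. Indeed, if $r+s$ is even, bending strands reduces $\Hom(r,s)$ to $\End((r+s)/2)$. If $r+s$ is odd, the tilting modules $M_r$ and $M_s$ have no parabolic Verma subquotient in common, so there are no non-zero maps between them.

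Deform \eqref{big} as in \eqref{def}, and apply Proposition~\ref{trunc} $a$ times to remove the last $a$ parameters. Its hypotheses hold at each step because the $n_j$ and their differences are large. Each step changes the signs of the dots and of the remaining parameters. Composing with the deformed functor of Theorem~\ref{RS}, we obtain a functor $r\mapsto\T_r$ on the level $a$ category over $R$ with parameters
$$u_j+(-1)^a(2a+1-2j)t.$$
These parameters are separated. The dots act as $(-1)^a$ times the original dots. The module $\T_r$ is the summand of $M_R(\lambda_\bc)\otimes V^{\otimes r}$ obtained by discarding the eigenvalues which come from the last $a$ components. Put $T_r=\bar\T_r$. The reduced functor is a composite of full functors, so it is full.

By Lemma~\ref{flag}, $\T_r$ has a flag indexed by the updown tableaux with $a$ components. A tableau of shape $\lambda$ contributes $M_R(\nu_\lambda)$, on which the new dots act by its contents for the level $a$ parameters. Here the passage from $\lambda$ to $\lambda^*$ accounts for the sign $(-1)^a$.

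It follows that $\dim\Hom_\frg(T_r,T_s)$ is the number of updown tableaux of length $r+s$ and shape $\emptyset$. This is $0$ if $r+s$ is odd. If $r+s=2m$, it is $a^m(2m-1)!!$ by (F3). These are the dimensions of $\Hom(r,s)$ in $\CB(\bu)$, so the functor is faithful.

We have now verified (i) and (ii) of Proposition~\ref{comp} for $\T_r$. Every positive root has non-negative coordinate sum, and $\nu_\lambda-\lambda_\bc$ has coordinate sum $|\lambda|$. Also $(\nu_\lambda-\lambda_\bc,\xi)=h(\lambda)+a|\lambda|$. So (iii) follows from \eqref{strict}.
\end{proof}

We record the tilting character formula in the form that we need. For $\frp$-dominant weights $\nu,\nu'$, put $x=w_I(\nu+\rho)$ and $y=w_I(\nu'+\rho)$. Soergel's reciprocity \cite{So3} states that
$$(T^\frp(\nu'):M^\frp(\nu))=[M^\frp(-x-\rho):L(-y-\rho)].$$
The Kazhdan--Lusztig theorem, in its form for singular and non-integral weights (see \cite{So1} and \cite[Chapters~7, 8]{Hum}), gives $[M(-x'-\rho):L(-y-\rho)]=P(x',y)$. Expanding the character of $M^\frp(-x-\rho)$ into Verma characters, we get
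\begin{equation}\label{tilt}
(T^\frp(\nu'):M^\frp(\nu))=\sum_{w\in W_I}(-1)^{l(w)}P(wx,y).
\end{equation}
This already proves Theorem~\ref{B} for $n_j$ as in Theorem~\ref{real}. The whole range \eqref{nj} will come from the next section.

\section{Proof of Theorem~\ref{B} and Theorem~\ref{C}}

\subsection{The $\imath$-canonical basis}\label{icb}
We work over $\mathbb Q(q)$, with the comultiplication
$$\sE_i\mapsto\sE_i\otimes\sK_i+1\otimes\sE_i,\qquad\sF_i\mapsto\sF_i\otimes1+\sK_i^{-1}\otimes\sF_i.$$
On a level one Fock space, $\sF_i$ adds and $\sE_i$ removes a box of content $i$. The element $\sK_i$ acts by $q$ if such a box is addable, by $q^{-1}$ if it is removable, and by $1$ otherwise. Let $\mathbb F_{\le r}$ be spanned by the $|\lambda\rangle$ with $|\lambda|\le r$. Since $\sB_i-\sF_i$ lowers the size, $\mathbb V\cap\mathbb F_{\le r}$ is spanned by the monomials $\sB_{i_s}\cdots\sB_{i_1}|\emptyset\rangle$ with $s\le r$. The same is true at $q=1$.

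By \cite[Chapter~27]{Lus}, the canonical basis of $\mathbb V$ consists of vectors $G^+_\mu\in|\mu\rangle+\sum_\lambda q^{-1}\Z[q^{-1}]|\lambda\rangle$, homogeneous of size $|\mu|$, for $\mu$ in a set $\mathscr K$. By \cite[Theorem~5.7]{BW2}, there is an antilinear involution $\psi_\imath$ of $\mathbb V$ which fixes $|\emptyset\rangle$ and commutes with the $\sB_i$. There are also unique $\psi_\imath$-invariant vectors
$$G_\mu\in G^+_\mu+\sum_{\kappa\in\mathscr K,\ |\kappa|<|\mu|}q^{-1}\Z[q^{-1}]G^+_\kappa,\qquad\mu\in\mathscr K.$$
These form the $\imath$-canonical basis. The cited results concern finite sets of nodes, which we take to be stable under $i\mapsto-i$. By uniqueness, the bases are compatible as the set grows.

For odd $a$, the diagram automorphism $i\mapsto-i$ and the map $\lambda\mapsto\lambda^t$ replace the charges $u_j$ by $v_j$, and interchange $\varsigma_{1/2}$ and $\varsigma_{-1/2}$. So in \S\S\ref{sec:hecke}--\ref{sec:wedge} we use the charges $v_j$ and $\varsigma_{1/2}=q$ for every $a$, and $|\lambda\rangle$ denotes the basis vector of $\lambda^*$.

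\subsection{Tensor space}\label{sec:hecke}
The next lemma is a form of the $\imath$-Schur duality of type $D$, due to Ehrig--Stroppel \cite{ES2} and Bao \cite{Bao}; see also \cite{BW1}. We include a proof to cover non-integral weights and to fix the parameters.

Let $\mathbf U$ act on the space with basis $\bv_z$, $z\in\C$, by $\sF_i\bv_{i-1/2}=\bv_{i+1/2}$ and $\sE_i\bv_{i+1/2}=\bv_{i-1/2}$. These operators kill the other basis vectors, and $\sK_i\bv_z=q^{k_i(z)}\bv_z$ with $k_i(z)=\delta_{z,i-1/2}-\delta_{z,i+1/2}$. The $n$th tensor power $\mathbb T$ has basis $\bv_x$, $x\in\C^n$. For a simple reflection $s=s_\alpha$ of $W$, define
$$H_s\bv_x=\begin{cases}q\bv_x&\text{if }(x,\alpha)=0,\\\bv_{sx}+(q-q^{-1})\bv_x&\text{if }(x,\alpha)\in\Z_{>0},\\\bv_{sx}&\text{otherwise.}\end{cases}$$
Let $\vartheta$ be the involution of $\mathbb T$ which changes the sign of $x_n$. It conjugates $H_{s_{n-1}}$ to $H_{s_n}$.

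The span of each orbit $W_{[y]}y$ is a permutation module for the Hecke algebra of $W_{[y]}$, generated by the vector of the antidominant weight. Let $\psi$ be its usual bar involution, which fixes that vector. Then $\psi(\bv_x)-\bv_x$ involves only weights lower than $x$. The Kazhdan--Lusztig basis consists of the $\psi$-invariant vectors $C_y=\sum_xm_{xy}\bv_x$ with $m_{yy}=1$ and $m_{xy}\in q^{-1}\Z[q^{-1}]$ for $x\ne y$. We have $m_{xy}(1)=P(x,y)$ by \cite[\S3]{So2}.

If $(x,\alpha)\in\Z$, then $H_s$ is a standard generator of the Hecke algebra of $W_{[x]}$. If not, then $s$ identifies the positive integral roots of $x$ with those of $sx$. In both cases $\psi H_s=H_s^{-1}\psi$. Likewise $\psi\vartheta=\vartheta\psi$.

\begin{Lemma}\label{bar}
The operators $\sB_i$ commute with $\psi$ on $\mathbb T$.
\end{Lemma}

\begin{proof}
For $1\le p\le2n$, put $\bar p=2n+1-p$, and extend the notation $\eps_p$ by $\eps_{\bar p}=-\eps_p$. Write $y_p=(x,\eps_p)$. Since $\varsigma_i=q^{k_i(1/2-i)}$, the comultiplication gives
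\begin{equation}\label{Bformula}
\sB_i\bv_x=\sum_{p:\,y_p=i-1/2}q^{-d(p)}\bv_{x+\eps_p},\qquad d(p)=\sum_{p'<p,\ p'\ne\bar p}k_i(y_{p'}).
\end{equation}
This formula shows that $\sB_i$ commutes with $\vartheta$. It commutes with $H_{s_1},\dots,H_{s_{n-1}}$ by Jimbo's duality \cite{Jim}. (For two tensor factors in different $\Z$-cosets, each Chevalley generator involves only one of them, so it commutes with the flip.) Hence $\sB_i$ commutes with every $H_s$.

Order $\C$ lexicographically by real and imaginary parts. Every $\bv_{x'}$ is obtained by applying operators $H_s$ and $\vartheta$ to some $\bv_x$ with $x_1\le\dots\le x_n\le0$. Such an $x$ is antidominant, so $\psi$ fixes $\bv_x$. It therefore suffices to show that $\psi$ fixes $\sB_i\bv_x$ for these $x$.

The sequence $(y_p)$ is now weakly increasing, so the indices in \eqref{Bformula} form an interval $[p_0,p_1]$, which we may assume non-empty. The positive roots are the $\eps_p-\eps_{p'}$ with $p<p'\ne\bar p$, and it follows that $x+\eps_{p_1}$ is antidominant. If $i=\hf$ and exactly one coordinate of $x$ is zero, then \eqref{Bformula} is $\bv_{x+\eps_n}+\bv_{x-\eps_n}$. Both of these weights are antidominant, and we are done.

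In every other case, the weights $x+\eps_p$ form one orbit under the stabilizer of $x$ in $W$. This stabilizer is generated by a set $J$ of simple reflections. The span of the $\bv_{x+\eps_p}$ is generated from $\bv_{x+\eps_{p_1}}$ by the $H_s$ with $s\in J$, so it is $\psi$-stable. Inside it, the vectors on which all these $H_s$ act by $q$ form a $\psi$-stable space of dimension at most one. This space contains $\sB_i\bv_x$. The highest weight in \eqref{Bformula} is $x+\eps_{p_0}$, and its coefficient is $1$. Since $\psi$ is unitriangular, it fixes $\sB_i\bv_x$.
\end{proof}

\subsection{Exterior powers}\label{sec:wedge}
Let the $n_j$ satisfy \eqref{nj}. Take the span of the $\bv_x$ whose entries in block $j$ lie in $v_j+\hf+\Z$ for every $j$. Let $\mathbb W$ be its quotient by the images of $H_s+q^{-1}$, for the simple reflections $s\in W_I$. This is a tensor product of $a$ quantum exterior powers. It has a basis $[x]$, consisting of the classes of the $\bv_x$ with $x$ strictly increasing in each block. For such $x$ and $w\in W_I$, the class of $\bv_{wx}$ is $(-q)^{-l(w)}[x]$. A vector with a repeated entry in a block has class zero.

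The action of $\mathbf U$ and the involution $\psi$ descend to $\mathbb W$, and $\psi$ remains unitriangular. The class of $C_{x_\mu}$ is
\begin{equation}\label{Cmu}
[C_{x_\mu}]=\sum_x\Big(\sum_{w\in W_I}(-q)^{-l(w)}m_{wx,x_\mu}\Big)[x].
\end{equation}
Define an embedding $\jmath:\mathbb F_{\le r}\to\mathbb W$ by $|\lambda\rangle\mapsto[x_\lambda]$.

\begin{Prop}\label{KL}
If $\mu\in\mathscr K$ and $|\mu|\le r$, then $\jmath(G_\mu)=[C_{x_\mu}]$.
\end{Prop}

\begin{proof}
Let $\mathbb J=\{\pm v_j+d\mid1\le j\le a,\ d\in\Z,\ |d|<r\}$. For $i\notin\mathbb J$, the operator $\sB_i$ kills $\mathbb F_{\le r-1}$. For $i\in\mathbb J$, \eqref{nj} gives $\re i>\re v_j-n_j$ for all $j$. So the positions $i\pm\hf$ lie above all the entries with $s>n_j$ that are omitted from \eqref{xl}. On an exterior power, $\sE_i$ and $\sF_i$ move an entry between these two positions with coefficient $1$, just as on a Fock space, and the weights agree as well. Hence $\jmath\sB_i=\sB_i\jmath$ on $\mathbb F_{\le r-1}$ for $i\in\mathbb J$.

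The weight $x_\emptyset$ is the lowest in $W_I(\lambda_\bc+\rho)$. By Lemma~\ref{min}, every lower weight in its $W_{[x_\emptyset]}$-orbit has a repeated entry in some block. So $\psi$ fixes $[x_\emptyset]$. By Lemma~\ref{bar}, it fixes the image of every monomial $\sB_{i_s}\cdots\sB_{i_1}|\emptyset\rangle$ with $s\le r$. Therefore $\jmath\psi_\imath=\psi\jmath$ on $\mathbb V\cap\mathbb F_{\le r}$.

Thus $\jmath(G_\mu)$ and $[C_{x_\mu}]$ are both $\psi$-invariant. Both lie in $[x_\mu]+\sum_xq^{-1}\Z[q^{-1}][x]$. If their difference were non-zero, its coefficient at a maximal weight would be a non-zero bar-invariant element of $q^{-1}\Z[q^{-1}]$, which is impossible.
\end{proof}

By \eqref{Cmu} and \eqref{tilt}, Proposition~\ref{KL} gives
\begin{equation}\label{three}
g_{\lambda\mu}(1)=\sum_{w\in W_I}(-1)^{l(w)}P(wx_\lambda,x_\mu)=(T^\frp(\nu_\mu):M^\frp(\nu_\lambda))
\end{equation}
for $\mu\in\mathscr K$ and $|\lambda|,|\mu|\le r$. It also shows that $T^\frp(\nu_\mu)$ has no other parabolic Verma subquotients.

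\begin{proof}[Proof of Theorem~\ref{C}]
Finitely generated projective $A$-modules are the objects of the additive Karoubi envelope of $\CB(\bu)$. Fix $\ell$, and choose the $n_j$ as in Theorem~\ref{real}, satisfying \eqref{nj} for $r=\ell$. That theorem identifies the projective modules coming from objects $r\le\ell$ with the direct sums of summands of $T_0,\dots,T_\ell$. For such a module $T$, put
$$\ch T=\sum_\lambda(T:M^\frp(\nu_\lambda))|\lambda\rangle.$$
If $T$ is cut out of $T_r$ by an idempotent $\epsilon$, then $\ch T=\sum_\lambda\dim(\Delta(\lambda)\epsilon)|\lambda\rangle$ by Theorem~\ref{real}. So $\ch$ does not depend on $\ell$ or on the $n_j$, and it is defined on all of $K_0(A\text{-proj})$. It is injective, because the characters of the indecomposable tilting modules are linearly independent.

The flag of $T_r$ shows that the coefficient of $|\lambda\rangle$ in $\ch[e(\mathbf i)A]$ is the number of updown tableaux of shape $\lambda$ with content sequence $\mathbf i$. Hence $\ch[e(\mathbf i)A]=b_{i_r}\cdots b_{i_1}|\emptyset\rangle$.

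The monomials of length at most $\ell$ span the part of $\mathbb V_1$ of size at most $\ell$. This space has basis $G_\mu|_{q=1}$, with $\mu\in\mathscr K$ and $|\mu|\le\ell$. By \eqref{three}, these basis vectors are the characters of the modules $T^\frp(\nu_\mu)$. Linear independence of tilting characters now shows that every indecomposable summand of $T_0,\dots,T_\ell$ is one of these modules. It also shows that each of them is such a summand, since otherwise the monomials would span a smaller space.

This proves (1) and (2); the map is unique because the monomials span $\mathbb V_1$. The simple $A$-modules form the basis dual to the indecomposable projective modules under the pairing $\dim\Hom_A(-,-)$.

By Theorem~\ref{real}, $D(\mu)\ne0$ exactly when $T^\frp(\nu_\mu)$ is a summand of $T_r$. In that case $\mu\in\mathscr K$, and $[\Delta(\lambda):D(\mu)]=g_{\lambda\mu}(1)$ by \eqref{three}. Conversely, let $\mu\in\mathscr K\cap\Lambda_{a,r}$. The argument above, applied to monomials of length at most $|\mu|$, shows that $T^\frp(\nu_\mu)$ is a summand of some $T_s$ with $s\le|\mu|$. Necessarily $s=|\mu|$. For $s\ge1$, the object $s$ is a retract of $s+2$ by \eqref{r2}. So $T^\frp(\nu_\mu)$ is a summand of $T_r$ if $\mu\ne\emptyset$. This proves (3).
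\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Combine Theorem~\ref{C}(3) with the first equality in \eqref{three}, which holds for all $n_j$ satisfying \eqref{nj}.
\end{proof}

\end{document}
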